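\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Proof}{\noindent\textbf{Proof:}\newline}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{The Holmstr\"om--Milgrom problem with time delayed effort - exact value and non-existence of optimal contracts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the continuous time principal-agent model of Holmstr\"om and Milgrom when the effect of effort on output is spread over time by a delay measure. We compute the value of the principal's problem for every delay measure. The first best is approached if effort has no instantaneous effect, and also if it has effects after arbitrarily short positive delays. In the remaining case the classical agency cost is paid only on a terminal interval, whose length is the shortest positive delay. An optimal contract exists if and only if no delayed effect occurs before the horizon. Hence every such effect destroys the optimality of linear contracts, and the value is discontinuous at the model without delay. If payments are bounded below by $-B$, the loss is of exact order $B^{-1/2}$ for a fixed lag and for an exponential delay. It is of exact order $B^{-1/3}$ for an exponential delay combined with an instantaneous effect.

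\noindent\textbf{Keywords:} principal-agent problem, time delayed effort, linear contract, first best, limited liability, Titchmarsh's convolution theorem.
\end{abstract}

\section{Introduction}

The continuous time principal-agent problem goes back to Holmstr\"om and Milgrom \cite{HM}. An agent with exponential utility controls the drift of a Brownian output by an effort which the principal cannot observe, and the optimal contract is linear in the terminal output. The theory has grown in several directions. The first-order approach is developed in \cite{SS}, general utilities and an infinite horizon are treated in \cite{S08}, and control of the volatility in \cite{CPT}. In these models effort enters the drift at the moment it is exerted. Abi Jaber and Villeneuve \cite{AV} showed that linear contracts remain optimal for one-dimensional Gaussian outputs with memory, when effort and noise pass through the same kernel.

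Our subject is the model in which the memory lies in the effort. The output is
$$X(t)=\int_0^t\int_{[0,s]}a(s-u)\,\alpha(du)\,ds+W(t),\quad 0\le t\le T,$$
where $a$ is the effort and $\alpha$ is a probability measure. Research, training and maintenance act on output in this way. The difficulty of such models is well known. After a deviation the agent has private information about the future drift, so his continuation utility is no longer a sufficient state variable. In discrete time, \cite{FP} gives a recursive formulation, and \cite{Jar} reduces a special case to the model without persistence. In continuous time, \cite{S14} studies outputs of the above type under limited liability by the first-order approach. To our knowledge, the value of the Holmstr\"om--Milgrom problem for a general $\alpha$ has not been determined, and it has not been settled for which $\alpha$ linear contracts are optimal.

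We answer both questions for a risk neutral principal and a compact interval of efforts. Let $p=\alpha(\{0\})$, and let $r$ be the infimum of the positive delays, truncated at $T$. We prove that the principal's value is the first best surplus on $[0,T-r]$ plus the classical second best surplus on $[T-r,T]$. Thus there is no agency cost at all if $p=0$ or $r=0$, even when the delayed part of $\alpha$ has arbitrarily small mass. The value is attained only if $r=T$, which is the classical model. The first best result extends to additively separable utilities that are unbounded below, such as the logarithm. We also find the exact order of the loss caused by a lower bound on payments, for fixed and for exponential delays.

Our contracts use rare and severe punishments. This idea is due to Mirrlees \cite{Mir} in the static model. M\"uller \cite{Mul} used it to approach the first best when the agent can revise his effort only at discrete times, and for a fixed lag our first best result is essentially the same argument. The idea fails in \cite{HM}, because an agent who sees a punishment coming can react at once. In our model he can react too, and if $p>0$ his reaction is immediate. The new point is to calibrate each test to the strongest possible reaction. The test then says nothing about current effort, but it measures the part of the drift which is inherited from the past. By Titchmarsh's theorem this part determines the effort on $[0,T-r]$. All deviations of the agent are covered, and first-order conditions serve only as necessary conditions.

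We do not treat unbounded efforts or intermediate consumption, and we do not solve the model of \cite{S14}, in which the agent's utility is bounded below.

The sections are arranged in the following order. Section 2 introduces the model and bounds its value from above. In Section 3 we construct contracts which approach this bound. Section 4 contains examples in which the value is discontinuous. Payments that are bounded below are the topic of Section 5.

\section{The model and an upper bound for its value}

We fix a horizon $T>0$, a risk aversion $\gamma>0$ and an interval $A=[0,\bar a]$. The delay measure $\alpha$ and the cost function $c$ satisfy the following assumptions:
\begin{description}
\item[(A1)] $\alpha$ is a probability measure on $[0,\infty)$,
\item[(A2)] $c:A\to[0,\infty)$ is continuously differentiable and strictly convex, with $c(0)=c'(0)=0$,
\item[(A3)] $c'(\bar a)\ge1$.
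\end{description}
Assumption \textbf{(A3)} says that the bound $\bar a$ does not restrict the first best effort. Functions on $[0,T]$ are extended by zero to negative times, and $(\alpha*a)(t)=\int a(t-u)\,\alpha(du)$.

\begin{df}
\begin{itemize}
\item[1.] An effort is an $A$-valued progressive process $a$ on some filtered probability space $(\Omega,(\mathcal F_t)_{0\le t\le T},\PP)$ which satisfies the usual conditions and carries an $(\mathcal F_t)$-Brownian motion $W$. Its output and its cost are
$$X(t)=\int_0^t(\alpha*a)(s)\,ds+W(t),\qquad C(a)=\int_0^Tc(a(t))\,dt.$$
\item[2.] A contract is a Borel function $\xi:\mathcal C([0,T])\to\mathbb R$. We also write $\xi$ for $\xi(X)$, and we put $J(\xi,a)=\E[e^{\gamma(C(a)-\xi)}]$.
\item[3.] An effort is a best response to $\xi$ if it minimizes $J(\xi,\cdot)$ among all efforts. The pair $(\xi,a)$ is feasible if $a$ is a best response and $J(\xi,a)\le1$.
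\item[4.] The value $V$ is the supremum of $\E[X(T)-\xi]$ over all feasible pairs.
\end{itemize}
\end{df}

So the agent observes the noise continuously and may randomize. His reservation wage is normalized to zero. For a feasible pair $\xi^-$ is integrable, so the principal's payoff is well defined in $[-\infty,\infty)$.

Let $\beta$ be the restriction of $\alpha$ to $(0,\infty)$, and set
$$p=\alpha(\{0\}),\qquad r=T\wedge\inf\{s>0:\beta((0,s])>0\},\qquad w(t)=\alpha([0,T-t]).$$
Fubini's theorem turns the delay into a deterministic weight, as it does for linear time delayed generators in \cite[Section 4]{DI}:
\begin{equation}\label{fub}
\int_0^t(\alpha*a)(s)\,ds=\int_0^t\alpha([0,t-s])\,a(s)\,ds.
\end{equation}
The same formula holds for $\beta$. In particular $\E[X(T)]=\E\int_0^Tw\,a\,dt$.

For $y\in\mathbb R$ let $c^*(y)=\max_{x\in A}(yx-c(x))$, and let $\phi(y)$ be the unique maximizer. The function $\phi$ is continuous, vanishes for $y\le0$, and satisfies $c'(\phi(y))=y$ for $y\in[0,1]$. By Jensen's inequality, $J\le1$ implies $\E[\xi]\ge\E[C(a)]$. Hence the first best value, which the principal would get if she could prescribe the effort, is
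$$V^{FB}=\int_0^Tc^*(w(t))\,dt.$$
The second best surplus per unit of time in the classical model with productivity $p$ is
$$g^*=\max_{z\in\mathbb R}g(z),\qquad g(z)=p\,\phi(pz)-c(\phi(pz))-\frac{\gamma}{2}z^2.$$
We have $g(z)<g(0)$ for $z<0$ and $g(z)<g(1)$ for $z>1$, so all maximizers lie in $[0,1]$. If $p=0$, the only maximizer is $0$. If $p>0$, then $g^*<c^*(p)$. Our candidate for the value is
\begin{equation}\label{hatV}
\hat V=\int_0^{T-r}c^*(w(t))\,dt+r\,g^*.
\end{equation}

We begin with two lemmas. The first is the usual compactness argument of weak control theory.

\begin{lem}\label{comp}
Write $Y(t)=\int_0^ta(s)\,ds$. Every sequence of efforts $(a_k)$ has a subsequence along which $(W_k,Y_k)$ converges in law to the pair $(W,Y)$ of some effort $a$. Along this subsequence
$$\E[F(X,C(a))]\le\liminf_k\E[F(X_k,C(a_k))]$$
for every continuous $F\ge0$ which is nondecreasing in its second argument. In particular, every continuous contract has a best response.
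\end{lem}
\Proof The paths of $Y_k$ lie in the compact set $\Lambda\subset\mathcal C([0,T])$ of Lipschitz functions which start at $0$ and have derivative in $A$. Hence the laws are tight. Let $(W,Y)$ be a limit. For $s<t$, the independence of $W(t)-W(s)$ from the paths of $(W,Y)$ on $[0,s]$ passes to the limit. So $W$ is a Brownian motion in the augmented filtration of $(W,Y)$. The process $a(t)=\limsup_nn(Y(t)-Y(t-1/n))$ is an effort with primitive $Y$.

The output $X(t)=W(t)+\int Y(t-u)\,\alpha(du)$ is a continuous function of $(W,Y)$. Uniform convergence in $\Lambda$ implies weak convergence of the derivatives in $L^2$, and $c$ is convex, so the cost is lower semicontinuous on $\Lambda$. The inequality follows from the portmanteau theorem. For the last claim we apply it to a minimizing sequence. \eop

We call $a$ a limit of $(a_k)$. The second lemma contains the risk premium and the agent's first-order condition, compare \cite{SS} and \cite{S14}.

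\begin{lem}\label{foc}
Let $(\xi,a)$ be feasible. Put $J=J(\xi,a)$, $L=e^{\gamma(C(a)-\xi)}/J$ and $d\Q=L\,d\PP$. There is a progressive process $Z$ with $\int_0^TZ^2dt<\infty$ a.s. such that $W^{\Q}=W+\gamma\int_0^\cdot Z\,dt$ is a $\Q$-Brownian motion, and
\begin{align}
\E[X(T)-\xi]&=\E\int_0^T(wa-c(a))\,dt+\frac1\gamma\E[\log L]+\frac1\gamma\log J,\label{id}\\
-\E[\log L]&\ge\frac{\gamma^2}{2}\,\E\int_0^TZ^2\,dt.\label{ent}
\end{align}
Moreover, let $v$ be progressive with $a+v$ taking values in $A$, and let $N=\int_0^T(\alpha*v)\,dW$. If $\E^{\Q}[e^{|N|}]<\infty$, then
\begin{equation}\label{foc1}
\E^{\Q}\Big[\gamma\int_0^Tc'(a)v\,dt+N\Big]\ge0.
\end{equation}
\end{lem}
\Proof The measures $\PP$ and $\Q$ are equivalent. By the Kunita--Watanabe inequality, the bracket of $W$ with the density process has an a.s. square integrable Lebesgue density. Girsanov's theorem, see \cite[Section III.3]{JS}, then provides $Z$. Identity \eqref{id} follows from \eqref{fub} and the definition of $L$.

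For a bounded progressive $\psi$ we have
$$\E\Big[L\exp\Big(\int_0^T\psi\,dW^{\Q}-\frac12\int_0^T\psi^2dt\Big)\Big]=1.$$
Take $\psi=\gamma Z\one_{\{|Z|\le n\}}$. Jensen's inequality gives $\E[\log L]+\frac12\E\int_0^T\psi^2dt\le0$, and \eqref{ent} follows as $n\to\infty$.

For $0<\epsilon\le1/2$ define $\PP_\epsilon$ by the density $\exp(\epsilon N-\frac{\epsilon^2}{2}\int_0^T(\alpha*v)^2dt)$. Under $\PP_\epsilon$ the process $W-\epsilon\int_0^\cdot(\alpha*v)\,dt$ is a Brownian motion, and $a+\epsilon v$ is an effort with the same output $X$. Since $a$ is a best response,
$$\E^{\Q}\Big[\exp\Big(\gamma C(a+\epsilon v)-\gamma C(a)+\epsilon N-\frac{\epsilon^2}{2}\int_0^T(\alpha*v)^2dt\Big)\Big]\ge1.$$
The difference quotients at $\epsilon=0$ are dominated by a multiple of $e^{|N|}$. Letting $\epsilon\downarrow0$ we get \eqref{foc1}. \eop

If $\int_0^T|Z\,(\alpha*v)|\,dt$ is bounded, then $N$ has all exponential moments under $\Q$, and \eqref{foc1} reads
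\begin{equation}\label{foc2}
\E^{\Q}\int_0^T\big(c'(a)v-Z\,(\alpha*v)\big)\,dt\ge0.
\end{equation}

\begin{thm}\label{upper}
Assume \textbf{(A1)}-\textbf{(A3)}. Every feasible pair satisfies $\E[X(T)-\xi]\le\hat V$. If $r<T$, the inequality is strict.
\end{thm}
\Proof Step 1) We show that $a=\phi(pZ)$ a.e. on $(T-r,T]$.

Let $\tau_n=T\wedge\inf\{t:\int_0^tZ^2ds\ge n\}$ and $v(t)=(\phi(pZ(t))-a(t))\one_{\{T-r<t\le\tau_n\}}$. As $\beta((0,r))=0$, we have $\alpha*v=pv$ on $[0,T]$. So \eqref{foc2} applies and gives $\E^{\Q}\int_0^T(c'(a)-pZ)v\,dt\ge0$. On the other hand, for $x\in A$ with $x\ne\phi(y)$, convexity yields
$$(c'(x)-y)(\phi(y)-x)\le\big(c(\phi(y))-y\phi(y)\big)-\big(c(x)-yx\big)<0.$$
Hence $v=0$ a.e., and we let $n\to\infty$.

\noindent Step 2) On $(T-r,T]$ we have $w=p$. By \eqref{id}, \eqref{ent}, $J\le1$ and Step 1,
$$\E[X(T)-\xi]\le\E\int_0^{T-r}\Big(wa-c(a)-\frac\gamma2Z^2\Big)dt+\E\int_{T-r}^Tg(Z)\,dt\le\hat V.$$

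\noindent Step 3) Let $r<T$ and suppose that equality holds. Then $a=\phi(w)$ and $Z=0$ a.e. on $[0,T-r]$, and $Z$ maximizes $g$ a.e. on $(T-r,T]$. In particular $0\le Z\le1$. Put $a_1=\phi(w)\one_{[0,T-r]}$ and apply \eqref{foc2} with $v=-a_1$. Since $Za_1=0$ a.e., we obtain
$$\int_0^{T-r}w\,a_1\,dt\le\E^{\Q}\int_0^TZ\,(\beta*a_1)\,dt.$$
Both $w$ and $a_1$ are positive on $[0,T-r)$, so the left side is positive. If $p=0$, then $Z=0$ and the right side vanishes. If $p>0$, the right side is at most $\int_0^T(\beta*a_1)\,dt=\int_0^{T-r}(w-p)a_1\,dt$. Both cases give a contradiction. \eop

\section{The exact value}

We now show that the principal can monitor the delayed part $\beta*a$ of the drift almost for free. The next lemma does not involve the preferences of the agent.

\begin{lem}\label{test}
Let $a^*:[0,T]\to A$ be deterministic and measurable, and let $\epsilon>0$. There is a continuous function $\Pi:\mathcal C([0,T])\to[0,\infty)$ with the following properties.
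\begin{itemize}
\item[1.] Every effort $a$ satisfies
$$\PP\Big(\sup_{t\le T}\Big|\int_0^t\beta*(a-a^*)\,ds\Big|>\epsilon\Big)\le\epsilon\,\E[\Pi(X)].$$
\item[2.] There is an effort $\tilde a$ which coincides with $a^*$ on $[0,T]$ with probability at least $1-\epsilon$, and whose output satisfies $\E[\Pi(X)]\le\epsilon$.
\end{itemize}
\end{lem}
\Proof Step 1) Construction of $\Pi$.

Let $h=T/n$ and $\eta=\bar a\beta((0,h])+h$. As $\beta$ has no mass at $0$, we can fix $n$ so large that $5\eta T+\bar ah\le\epsilon$. For $0\le j<n$ put $t_j=jh$ and $I_j=(t_j,t_{j+1}]$, and write $\Delta_j$ for increments over $I_j$. Define
$$S_j^+=\Delta_jX-\int_{I_j}\beta*a^*\,dt,\qquad S_j^-=p\bar ah-S_j^+,$$
and, for a constant $M$ to be chosen,
$$\Pi=\sum_{j=0}^{n-1}\sum_{\pm}\exp\Big(MS_j^\pm-\frac{M^2h}{2}-2M\eta h\Big).$$
For an effort $a$ let
$$D_j=\int_{I_j}\beta*(a-a^*)\,dt,\qquad D_j^0=\int_{I_j}\beta*\big((a-a^*)\one_{[0,t_j]}\big)\,dt.$$
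The variable $D_j^0$ is $\mathcal F_{t_j}$-measurable. Only delays in $(0,h]$ contribute to $D_j-D_j^0$, so $|D_j-D_j^0|\le\eta h$. Moreover,
\begin{equation}\label{S}
S_j^+=\Delta_jW+D_j+p\int_{I_j}a\,dt,\qquad S_j^-=-\Delta_jW-D_j+p\int_{I_j}(\bar a-a)\,dt.
\end{equation}

\noindent Step 2) Proof of the first property.

The last terms in \eqref{S} are nonnegative, so $S_j^\pm\ge\pm\Delta_jW\pm D_j^0-\eta h$. Conditioning on $\mathcal F_{t_j}$ we get
$$\E[\Pi]\ge\sum_{j}\sum_\pm\E\big[e^{M(\pm D_j^0-3\eta h)}\big]\ge e^{M\eta h}\,\PP\big(\max_j|D_j^0|>4\eta h\big).$$
If $\max_j|D_j^0|\le4\eta h$, then $|D_j|\le5\eta h$ for all $j$, and the supremum in the statement is at most $5\eta T+\bar ah\le\epsilon$. So the first property holds for large $M$.

\noindent Step 3) Proof of the second property.

Fix $\delta\in(0,h)$ with $\bar a\delta\le\eta h/2$, and let $G_j=W(t_j+\delta)-W(t_j)$. We say that an alarm occurs in $I_j$ if $|G_j|>M\delta/2$. The effort $\tilde a$ equals $a^*$, except on $(t_j+\delta,t_{j+1}]$ after an alarm in $I_j$. There it equals $0$ if $G_j>0$ and $\bar a$ if $G_j<0$. The probability of at least one alarm is at most $2ne^{-M^2\delta/8}$.

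Consider the term of $\Pi$ with indices $j$ and $+$. Let $\tilde\PP$ have the density $\exp(M\Delta_jW-M^2h/2)$. Under $\tilde\PP$ the process $W$ has drift $M$ on $I_j$ and no drift elsewhere. By \eqref{S}, the expectation of the term is
$$\tilde\E\Big[\exp\Big(M\Big(D_j+p\int_{I_j}\tilde a\,dt-2\eta h\Big)\Big)\Big].$$
Let $H$ be the event that no alarm occurs before $t_j$ and $G_j>M\delta/2$. Then $\tilde\PP(H^c)\le2ne^{-M^2\delta/8}$. On $H$ we have $D_j^0=0$ and $\int_{I_j}\tilde a\,dt\le\bar a\delta$, so the exponent is at most $-M\eta h/2$. On $H^c$ it is at most $M\bar ah$. The terms with the sign $-$ are treated in the same way, with drift $-M$ and with $\bar a-\tilde a$ in place of $\tilde a$. Altogether
$$\E[\Pi]\le2n\big(e^{-M\eta h/2}+2ne^{M\bar ah-M^2\delta/8}\big).$$
This bound and the probability of an alarm tend to $0$ as $M\to\infty$. \eop

The effort $\tilde a$ shows why the instantaneous effect does no harm. The agent reacts with full strength as soon as a punishment becomes likely, and the tests allow for this. The reaction is almost never needed, so it costs almost nothing.

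To pass from $\beta*a$ to $a$ we use Titchmarsh's theorem \cite{Tit}: if $f,v\in L^1([0,T])$ and $\int_0^tf(t-s)v(s)\,ds=0$ for a.e. $t\in[0,T]$, then there are $t_1,t_2\ge0$ with $t_1+t_2\ge T$ such that $f=0$ a.e. on $[0,t_1]$ and $v=0$ a.e. on $[0,t_2]$.

\begin{lem}\label{ident}
Let $\Pi_k$ be given by Lemma \ref{test} with $\epsilon=1/k$, and let $(a_k)$ be efforts with $\sup_k\E[\Pi_k(X_k)]<\infty$. Then every limit $a$ of $(a_k)$ satisfies, almost surely, $\beta*a=\beta*a^*$ a.e. on $[0,T]$ and $a=a^*$ a.e. on $[0,T-r]$.
\end{lem}
\Proof The supremum in Lemma \ref{test} is a continuous function of $Y_k$, and it tends to $0$ in probability. So it vanishes for $a$, which is the first claim. By \eqref{fub}, the convolution of $f(t)=\beta((0,t])$ with $a-a^*$ vanishes on $[0,T]$. Since $f>0$ on $(r,T]$, Titchmarsh's theorem gives the second claim. \eop

We come to the main result of the paper.

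\begin{thm}\label{main}
Assume \textbf{(A1)}-\textbf{(A3)}. Then
$$V=\int_0^{T-r}c^*(w(t))\,dt+r\,g^*.$$
In particular, $V=V^{FB}$ if and only if $p=0$ or $r=0$. For every $\epsilon>0$ there is a continuous contract all of whose best responses are feasible and give the principal at least $V-\epsilon$. The value is attained if and only if $r=T$, and in this case it is attained by a contract which is linear in $X(T)$.
\end{thm}
\Proof Step 1) A linear contract on the terminal interval.

Let $z$ maximize $g$ and put $\hat a=\phi(pz)$. Define $a^*=\phi(w)$ on $[0,T-r]$ and $a^*=\hat a$ on $(T-r,T]$. Let
$$\xi^0=C(a^*)+\frac{\gamma z^2r}{2}+z\Big(X(T)-X(T-r)-\int_{T-r}^T\alpha*a^*\,dt\Big).$$
Under the effort $a^*$ we have $\E[X(T)-\xi^0]=\hat V$. Let $a$ be any effort with $a=a^*$ a.e. on $[0,T-r]$. Then $\alpha*(a-a^*)=p(a-a^*)$ a.e. on $[0,T]$, and therefore
$$J(\xi^0,a)=\E\Big[\exp\Big(\gamma\int_{T-r}^T\big(c(a)-pza+c^*(pz)\big)dt\Big)\,e^{-\gamma z(W(T)-W(T-r))-\gamma^2z^2r/2}\Big].$$
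The integrand is nonnegative and vanishes only at $a=\hat a$, and the second factor has mean one. Hence
\begin{equation}\label{lin}
J(\xi^0,a)\ge1,\quad\text{with equality if and only if }a=a^*\text{ a.e.}
\end{equation}
If $r=T$, this covers all efforts. Then $(\xi^0,a^*)$ is feasible and attains $\hat V$.

\noindent Step 2) Adding the tests.

Let $\Pi_k$ and $\tilde a_k$ be given by Lemma \ref{test} for $a^*$ and $\epsilon=1/k$. Put
$$m_k=\min_a\E\big[e^{\gamma C(a)}(e^{-\gamma\xi^0}+\Pi_k)\big],\qquad\xi_k=\frac1\gamma\log\frac{m_k}{e^{-\gamma\xi^0}+\Pi_k}.$$
The minimum exists by Lemma \ref{comp}, and it is positive. The minimizers are the best responses to the continuous contract $\xi_k$, and they satisfy $J(\xi_k,a)=1$.

The cost $C(a)$ is bounded, and $e^{-\gamma\xi^0}$ is bounded in $L^2$ uniformly over all efforts. So the second property in Lemma \ref{test} gives $J(\xi^0,\tilde a_k)\to J(\xi^0,a^*)=1$ and $\E[e^{\gamma C(\tilde a_k)}\Pi_k]\to0$. Hence $\limsup_km_k\le1$.

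\noindent Step 3) The best responses converge to $a^*$.

Let $a_k$ be any best response to $\xi_k$. Since $C\ge0$,
$$J(\xi^0,a_k)+\E[\Pi_k(X_k)]\le m_k.$$
Let $a$ be a limit of $(a_k)$. By Lemma \ref{ident}, $a=a^*$ a.e. on $[0,T-r]$. By Lemma \ref{comp}, $J(\xi^0,a)\le1$. So \eqref{lin} shows that $a=a^*$ a.e. on $[0,T]$.

The quantity $\E[X_k(T)-\xi^0(X_k)]$ is the expectation of a bounded continuous function of $Y_k$. It therefore tends to $\hat V$. As $\xi_k\le\xi^0+\gamma^{-1}\log m_k$, we conclude that
$$\liminf_k\E[X_k(T)-\xi_k(X_k)]\ge\hat V.$$
The best responses were arbitrary, so this bound is uniform over them.

\noindent Step 4) Together with Theorem \ref{upper}, we have $V=\hat V$, and the value is not attained if $r<T$. Finally, $V^{FB}-V=r(c^*(p)-g^*)$, which vanishes if and only if $pr=0$. \eop

Exponential utility is not needed for the first best result.

\begin{thm}\label{gen}
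Assume \textbf{(A1)}, \textbf{(A2)} and $pr=0$. Let $u:(x_0,\infty)\to\mathbb R$, with $x_0\ge-\infty$, be concave and strictly increasing, with $u(x)\to-\infty$ as $x\downarrow x_0$. Let $R+Tc(\bar a)<\sup u$. Suppose that contracts take values in $(x_0,\infty)$, that the agent maximizes $\E[u(\xi)-C(a)]$, and that he must receive at least $R$. Then the principal's value equals the first best value
$$\sup_{a^*}\Big\{\int_0^Tw\,a^*\,dt-u^{-1}(R+C(a^*))\Big\},$$
where $a^*$ ranges over the deterministic efforts.
\end{thm}
\Proof For a feasible pair, Jensen's inequality gives $u(\E[\xi])\ge R+C(a^*)$ with $a^*(t)=\E[a(t)]$. This is the upper bound.

Conversely, fix $a^*$, let $\Pi_k$ be as in Lemma \ref{ident}, and put $y_k=(1+Tc(\bar a))/k$. For large $k$ define
$$\xi_k=u^{-1}\big(R+C(a^*)+y_k-\Pi_k\big).$$
The agent minimizes $\E[C(a)+\Pi_k]$. The minimum exists by Lemma \ref{comp}, and it is at most $C(a^*)+y_k$ by Lemma \ref{test}. So every best response $a_k$ is feasible, and $\E[\Pi_k(X_k)]$ is bounded. If $p=0$ or $r=0$, Lemma \ref{ident} shows that every limit $a$ satisfies $\alpha*a=\alpha*a^*$. Hence $\E[X_k(T)]\to\int_0^Twa^*dt$. It remains to note that $\xi_k\le u^{-1}(R+C(a^*)+y_k)$. \eop

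For $u=\log$ all these contracts pay a positive wage.

\section{Discontinuity of the value}

In this section $c(x)=x^2/2$ and $\bar a\ge1$. Then $c^*(y)=y^2/2$ on $[0,1]$, and $g^*=p^4/(2(p^2+\gamma))$.

\medskip\noindent\textbf{Example 1}\\
Let $\alpha=p\delta_0+(1-p)\delta_s$ with $0<s<T$. Theorem \ref{main} leads to three cases.

\noindent Case 1) $p=1$. This is the classical model, with $V=T/(2(1+\gamma))$.

\noindent Case 2) $p=0$. Here $V=V^{FB}=(T-s)/2$.

\noindent Case 3) $0<p<1$. Here
$$V=\frac{T-s}{2}+\frac{s\,p^4}{2(p^2+\gamma)}<V^{FB}.$$
In Cases 2 and 3 no optimal contract exists, and $V\to T/2$ as $s\to0$. The limit exceeds the classical value by the factor $1+\gamma$.

\medskip\noindent\textbf{Example 2}\\
For $\theta>0$ and $0\le p<1$ let
\begin{equation}\label{expo}
\alpha(ds)=p\,\delta_0(ds)+(1-p)\theta e^{-\theta s}ds.
\end{equation}
Then $r=0$, and
$$V=V^{FB}=\frac12\int_0^T\big(1-(1-p)e^{-\theta s}\big)^2ds.$$
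As $p\to1$, the measure $\alpha$ tends to $\delta_0$ in total variation, but $V\to T/2$.

None of this gain is available with contracts $y+\int_0^Tz(t)\,dX(t)$, where $z$ is deterministic and of bounded variation. Indeed, as in \eqref{lin}, the best response is $a=\phi(z_\alpha)$ with $z_\alpha(t)=\int_{[0,T-t]}z(t+s)\,\alpha(ds)$. Thus $\|a\|_{L^2}\le\|z\|_{L^2}$, and the principal gets at most
$$\int_0^T\Big(wa-\frac{a^2}{2}-\frac{\gamma z^2}{2}\Big)dt\le\int_0^T\Big(a-\frac{1+\gamma}{2}a^2\Big)dt\le\frac{T}{2(1+\gamma)}.$$

\section{Payments that are bounded below}

We return to the general setting of Section 2. Let $V_B$ be the supremum of $\E[X(T)-\xi]$ over the feasible pairs with $\xi\ge-B$. The letter $K$ denotes positive constants which depend only on $T,\gamma,\bar a,c$ and $\alpha$, and which may change from line to line. The same dependence is meant when we say that $B$ is large.

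For the upper bound on the loss we use one-sided tests on intervals $[s,T]$. The weight of the effort at time $t<s$ in the output on $[s,T]$ is
$$k_s(t)=\alpha((s-t,T-t])\,\one_{\{t<s\}}.$$

\begin{lem}\label{ub}
For large $B$, for all $s_1,\dots,s_n\in(0,T)$ and all $\lambda_1,\dots,\lambda_n\ge0$,
$$V^{FB}-V_B\le K\Big(\Big\|w-\sum_j\lambda_jk_{s_j}\Big\|_{L^1}+B^{-1/2}\sum_j\lambda_j\sqrt{T-s_j}+ne^{-\bar a\sqrt{\gamma BT/2}}\Big).$$
\end{lem}
\Proof Step 1) The tests.

Put $a^*=\phi(w)$, $b=\gamma B/2$, $M_j=\sqrt{b/(T-s_j)}$ and
$$\rho=\sum_j\frac{\lambda_j}{M_j},\qquad\rho'=\rho+ne^{-\bar a\sqrt{bT}}.$$
The zero contract shows that $V_B\ge0$, so we may assume $\rho\le1$. Define
$$S_j=\int_0^Tk_{s_j}a^*dt+\bar a\int_{s_j}^Tw\,dt-\big(X(T)-X(s_j)\big),$$
$$\Pi_j=\exp\Big(\min\Big\{M_jS_j-\frac b2,\,b\Big\}\Big),\qquad\Pi=\sum_j\frac{\lambda_j}{M_j}\Pi_j.$$
By \eqref{fub}, for every effort $a$,
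$$S_j=-\big(W(T)-W(s_j)\big)+U_j+\int_{s_j}^Tw\,(\bar a-a)\,dt,\qquad U_j=\int_0^Tk_{s_j}(a^*-a)\,dt.$$
The variable $U_j$ is $\mathcal F_{s_j}$-measurable. Since $\int k_{s_j}dt\le T-s_j$, we have $M_j|U_j|\le\bar a\sqrt{bT}\le b/2$ for large $B$. The variable $G=-M_j(W(T)-W(s_j))$ is independent of $\mathcal F_{s_j}$ and centered Gaussian with variance $b$. Therefore
\begin{equation}\label{half}
\E[\Pi_j]\ge\E\big[e^{M_jU_j}e^{G-b/2}\one_{\{G\le b\}}\big]=\tfrac12\E[e^{M_jU_j}].
\end{equation}

\noindent Step 2) An effort with a small penalty.

Let $\delta_j=8\bar aT/M_j$. Let $\sigma$ be the smallest of the times $s_j+\delta_j<T$ for which $W(s_j+\delta_j)-W(s_j)<-M_j\delta_j/2$, and let $\sigma=T$ if there is none. As $M_j^2\delta_j/8=\bar aTM_j\ge\bar a\sqrt{bT}$, we have $\PP(\sigma<T)\le ne^{-\bar a\sqrt{bT}}$.

Let $\tilde a=a^*$ on $[0,\sigma]$ and $\tilde a=\bar a$ afterwards. For this effort $U_j\le0$, so $M_jS_j\le G+\bar aM_j(\sigma-s_j)^+$. Under the measure $\tilde\PP$ with density $e^{G-b/2}$, the process $W$ has drift $-M_j$ on $[s_j,T]$. Hence $\tilde\PP(\sigma>s_j+\delta_j)\le e^{-\bar aTM_j}$, and
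$$\E[\Pi_j]\le\tilde\E\big[e^{\bar aM_j(\sigma-s_j)^+}\big]\le e^{8\bar a^2T}+1.$$
It follows that $\E[e^{\gamma(C(\tilde a)-C(a^*))}(1+\Pi)]\le1+K_0\rho'$ for a constant $K_0$. We take the continuous contract
$$\xi=C(a^*)+\frac1\gamma\log\frac{1+K_0\rho'}{1+\Pi}.$$
Its best responses are feasible. Since $1+\Pi\le1+e^b\le e^{\gamma B}$, it satisfies $\xi\ge-B$.

\noindent Step 3) The loss.

Let $a$ be a best response, and put $D=\int_0^Tw(a^*-a)\,dt$. As $c'(a^*)=w$, convexity gives $C(a)-C(a^*)\ge-D$. With $\kappa=\frac12e^{-\gamma C(a^*)}$, we deduce from $J(\xi,a)\le1$ and \eqref{half} that
$$1+K_0\rho'\ge1-\gamma\E[D]+\kappa\sum_j\frac{\lambda_j}{M_j}\E[e^{M_jU_j}].$$
We have $\kappa e^x\ge2\gamma x-K$ for all real $x$, and $\sum_j\lambda_jU_j\ge D-\bar a\|w-\sum_j\lambda_jk_{s_j}\|_{L^1}$. Consequently
$$\E[D]\le K\Big(\rho'+\Big\|w-\sum_j\lambda_jk_{s_j}\Big\|_{L^1}\Big).$$
Since $\E[X(T)-\xi]\ge V^{FB}-\E[D]-K_0\rho'/\gamma$, the lemma follows. \eop

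\begin{lem}\label{lb}
If $V^{FB}>0$, then $V^{FB}-V_B\ge B^{-1/2}/K$ for large $B$. If $p>0$ and $\sup_{s>0}\beta((0,s])/s<\infty$, then $V^{FB}-V_B\ge B^{-1/3}/K$ for large $B$.
\end{lem}
\Proof Let $(\xi,a)$ be feasible with $\xi\ge-B$, and put $\epsilon=V^{FB}-\E[X(T)-\xi]$. We may assume that $\epsilon\le\epsilon_0$ for a small constant $\epsilon_0\le1$. We use the notation of Lemma \ref{foc}.

\noindent Step 1) Preliminary estimates.

By \eqref{id}, $\epsilon$ is the sum of the three nonnegative terms
$$\E\int_0^T\big(c^*(w)-wa+c(a)\big)dt,\qquad-\frac1\gamma\E[\log L],\qquad-\frac1\gamma\log J.$$
The first has a nonnegative integrand. Since $w\le1$, it shows that for every interval $I\subset[0,T]$
\begin{equation}\label{eff}
\E\int_Ia\,dt\ge\int_Ic^*(w)\,dt-\epsilon.
\end{equation}
The third gives $J\ge e^{-\gamma}$, so $L\le e^{2\gamma B}$ for large $B$. In particular \eqref{foc1} holds for every admissible $v$.

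The function $x-1-\log x$ is at least $(x-1)^2/8$ on $(0,2]$ and at least $x/8$ on $(2,\infty)$. So the second term and \eqref{ent} give
\begin{equation}\label{small}
\E[(L-1)^2\one_{\{L\le2\}}]+\E[L\one_{\{L>2\}}]+\E\int_0^TZ^2dt\le K\epsilon,\qquad\E|L-1|\le K\sqrt\epsilon.
\end{equation}
We claim that if $N=\int_0^T\psi\,dW$ with $\int_0^T\psi^2dt\le q^2$ a.s., then
\begin{equation}\label{key}
|\E^{\Q}[N]|=|\E[(L-1)N]|\le Kq\big(\sqrt\epsilon+\epsilon\sqrt B+e^{-B}\big).
\end{equation}
Let $x=2q\sqrt{(2\gamma+1)B}$. On $\{L\le2\}$ we use the Cauchy--Schwarz inequality and \eqref{small}. The event $\{L>2,|N|\le x\}$ contributes at most $Kx\epsilon$. The remaining event contributes at most
$$e^{2\gamma B}q\,\PP(|N|>x)^{1/2}\le\sqrt2\,q\,e^{2\gamma B-x^2/(4q^2)}=\sqrt2\,qe^{-B}.$$
This proves \eqref{key}.

\noindent Step 2) The first bound.

Apply \eqref{foc1} with $v=-a$. Since $c'(a)a\ge c(a)$, \eqref{small} and \eqref{key} yield
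$$\E[C(a)]\le\E^{\Q}[C(a)]+K\sqrt\epsilon\le K\big(\sqrt\epsilon+\epsilon\sqrt B+e^{-B}\big).$$
If $\epsilon_0\le V^{FB}/2$, then \eqref{eff} and Jensen's inequality give $\E[C(a)]\ge Tc(V^{FB}/(2T))>0$. For small $\epsilon_0$ and large $B$ this forces $\epsilon\sqrt B\ge1/K$.

\noindent Step 3) The second bound.

By Step 2, $\epsilon>0$. Let $\ell=m\epsilon$ with a constant $m\ge2/c^*(p)$ to be chosen, and assume $m\epsilon_0\le T$. The constants $K$ in this step do not depend on $m$. Let $I=[T-\ell,T]$. Since $w\ge p$, \eqref{eff} and Jensen's inequality give
$$\E\int_Ic(a)\,dt\ge c_1\ell,\qquad c_1=c(c^*(p)/2)>0.$$
Let $L(t)$ be the density process of $\Q$, and let $\tau=\inf\{t:|L(t)-1|\ge1/2\}$. By Doob's inequality and \eqref{small}, $\PP(\tau\le T)\le K\sqrt\epsilon$. We apply \eqref{foc1} with $v(t)=-a(t)\one_{\{t\in I,\,t<\tau\}}$, and estimate its three parts.

As $L(t)\ge1/2$ before $\tau$,
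$$-\E^{\Q}\int_0^Tc'(a)v\,dt\ge\frac12\E\int_Ic(a)\one_{\{t<\tau\}}dt\ge\frac{\ell}{2}\big(c_1-K\sqrt\epsilon\big).$$
As $L(t)\le3/2$ before $\tau$,
$$\Big|\E^{\Q}\int_0^Tpv\,dW\Big|=\gamma p\Big|\E^{\Q}\int_0^TvZ\,dt\Big|\le K\,\E\int_I|Z|\,dt\le K\sqrt{\ell\epsilon}.$$
Finally, $|\beta*v|\le K\ell\,\one_I$ on $[0,T]$. So \eqref{key} applies to $\int_0^T(\beta*v)\,dW$ with $q=K\ell^{3/2}$. Inserting these estimates in \eqref{foc1} and dividing by $\ell$, we obtain
$$c_1\le K\Big(\sqrt\epsilon+m^{-1/2}+\sqrt{m\epsilon}\,\big(1+\epsilon\sqrt B\big)\Big).$$
We choose first $m$ large and then $\epsilon_0$ small. This gives $K\sqrt m\,\epsilon^{3/2}\sqrt B\ge c_1/2$, which is the second bound. \eop

The two lemmas match for the delay measures that are used most often.

\begin{thm}
Assume \textbf{(A1)}-\textbf{(A3)}. Let $\alpha=\delta_r$ with $0<r<T$, or let $\alpha$ be given by \eqref{expo}. Put $\nu=1/2$ if $p=0$ and $\nu=1/3$ if $p>0$. Then for large $B$
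$$\frac1KB^{-\nu}\le V-V_B\le KB^{-\nu}.$$
\end{thm}
\Proof By Theorem \ref{main}, $V=V^{FB}>0$. The lower bounds are those of Lemma \ref{lb}. For the upper bounds we choose the points and weights in Lemma \ref{ub}.

\noindent Case 1) $\alpha=\delta_r$. Take $s_j=T-jr$ for those $j\ge1$ for which this number is positive, and $\lambda_j=1$. Then $k_{s_j}$ is the indicator of $(s_j-r,s_j)$, so $\sum_jk_{s_j}=w$ a.e. on $[0,T]$. The bound $KB^{-1/2}$ follows.

\noindent Case 2) $\alpha$ is given by \eqref{expo}. Then
$$k_s(t)=(1-p)\big(1-e^{-\theta(T-s)}\big)e^{-\theta(s-t)}\one_{\{t<s\}},\qquad w(t)=\int_t^T\theta e^{-\theta(s-t)}ds+pe^{-\theta(T-t)}.$$
Let $n=\lceil B\rceil$ and $\ell=B^{-1/3}$. For $1\le j<n$ take $s_j=jT/n$ and $\mu_j=\theta T/n$. Take also $s_n=T-\ell$ and $\mu_n=p$. Put
$$\lambda_j=\frac{\mu_j}{(1-p)(1-e^{-\theta(T-s_j)})}\le\frac{K\mu_j}{T-s_j}.$$
The first $n-1$ terms of $\sum_j\lambda_jk_{s_j}$ form a Riemann sum for the integral in $w$, and the last one approximates $pe^{-\theta(T-t)}$. Hence
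$$\Big\|w-\sum_j\lambda_jk_{s_j}\Big\|_{L^1}\le K\Big(\frac1n+p\ell\Big),\qquad\sum_j\lambda_j\sqrt{T-s_j}\le K\big(1+p\ell^{-1/2}\big).$$
Lemma \ref{ub} now gives $V-V_B\le K(B^{-1/2}+pB^{-1/3})$. \eop

\end{document}
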